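# The eigenvalues of the Ricci tensor of four-dimensional homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triples which occur as Ricci eigenvalues of a homogeneous Riemannian 3-manifold are known. In four dimensions the answer is known for eight of the fifteen possible sign patterns. We treat the other seven.

Every quadruple with at least two negative entries occurs. The quadruple $(-q,0,0,p)$ with $p,q>0$ occurs if and only if $p/q$ exceeds a certain algebraic number $3.684\ldots$. For the last two sign patterns we give a necessary and sufficient criterion in terms of explicit plane algebraic curves.

AMS number: 53 C 30 Homogeneous manifolds

## 1. INTRODUCTION

In their study of cosmological models with intrinsically homogeneous slices, Rainer and Schmidt [1] mapped the Ricci eigenvalues of the homogeneous Riemannian 3-manifolds. This refined the list of possible signs given by Milnor [2]. Kowalski and Nikčević [3] also solved the three-dimensional problem. Large open sets of triples are excluded, among them negative triples arbitrarily close to that of hyperbolic space.

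In four dimensions, Kremlev and Nikonorov [4] found the possible signs for every Lie algebra. Derdzinski and Park [5] recently proved that every quadruple with two positive and two negative entries occurs. The five sign patterns without a negative entry are classical, and $(-,0,0,0)$ and $(-,-,0,+)$ are covered by products. So eight of the fifteen patterns are settled.

We call an unordered quadruple *realizable* if it is the spectrum of the Ricci operator of a homogeneous Riemannian 4-manifold. Its *signature* is its pattern of signs. We consider two questions.

Problem 1: Which quadruples are realizable?

Problem 2: For which signatures is every quadruple realizable?

The answer is quite unlike the three-dimensional one. As soon as two eigenvalues are negative, there is no restriction at all (Theorem 1). With exactly one negative eigenvalue there are restrictions. Theorem 2 gives an exact criterion for that case, and Theorem 3 solves it explicitly for the signature $(-,0,0,+)$. All cases are collected in the Discussion.

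## 2. PRELIMINARIES

This section lists the results taken from the literature and the metrics to be used.

### 2.1 Known results

**Proposition 1** ([6]): A simply connected homogeneous Riemannian 4-manifold is a symmetric space or a Lie group with a left-invariant metric.

**Proposition 2** ([4], Theorems 1 and 2 of the summary): Among left-invariant metrics on 4-dimensional Lie groups, the signatures $(-,0,0,+)$, $(-,0,+,+)$ and $(-,+,+,+)$ occur only for the Lie algebra $su(2)\oplus\mathbb R$. The signatures $(0,0,+,+)$ and $(+,+,+,+)$ do not occur.

**Proposition 3** (Horn [7]): If $d\in\mathbb R^n$ lies in the convex hull of the permutations of $x\in\mathbb R^n$, then some real symmetric matrix has diagonal $d$ and spectrum $x$.

Realizability is invariant under multiplication by a positive number, so we may work with $R=2\,\mathrm{Ric}$. For a Lie algebra with orthonormal basis $e_i$ and Killing form $B$, define $H$ by $\langle H,v\rangle=\operatorname{tr}\operatorname{ad}v$. Then ([8], 7.38)

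$$\langle Rv,v\rangle=-\sum_i|[v,e_i]|^2+\sum_{i<j}\langle[e_i,e_j],v\rangle^2-B(v,v)-2\langle[H,v],v\rangle. \tag{2.1}$$

### 2.2 Three families of metrics

All bases below are orthonormal, and unlisted brackets vanish. The matrices follow from (2.1) by polarization.

*Family A.* Let $[e_0,v]=(S+K)v$ for $v\in\mathbb R^3$, with $S$ symmetric and $K$ skew. Then

$$-\mathrm{Ric}=(\operatorname{tr}S^2)\oplus\big((\operatorname{tr}S)S-[K,S]\big). \tag{2.2}$$

*Family B.* Let

$$[e_1,e_2]=we_3,\quad [e_1,e_3]=ae_3,\quad [e_1,e_4]=ae_4,$$
$$[e_2,e_3]=de_3+ce_4,\quad [e_2,e_4]=be_3+de_4 .$$

The Jacobi identity holds because $e_1,e_2$ act by commuting operators on the abelian ideal spanned by $e_3,e_4$. With $m=4(a^2+d^2)$,

$$-R=\begin{pmatrix}
4a^2+w^2&4ad&-3dw&-bw\\
4ad&4d^2+(b+c)^2+w^2&3aw&0\\
-3dw&3aw&m+c^2-b^2-w^2&2d(b+c)\\
-bw&0&2d(b+c)&m+b^2-c^2
\end{pmatrix}. \tag{2.3}$$

*Family C.* Let $U$ be a symmetric $3\times3$ matrix and $f\in\mathbb R^3$. Put $N=\frac12(\operatorname{tr}U-U)$ and $\varphi=|f|^2$, where scalars stand for multiples of the identity. On $\mathbb Rz\oplus\mathbb R^3$ let $z$ be central and

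$$[v,v']=N(v\times v')+\langle f,v\times v'\rangle z .$$

The Jacobi identity follows from the symmetry of $N$. With $\operatorname{adj}$ denoting the adjugate matrix,

$$R=\begin{pmatrix}\varphi&(Nf)^T\\ Nf&\operatorname{adj}U+ff^T-\varphi\end{pmatrix}. \tag{2.4}$$

Every inner product on $su(2)\oplus\mathbb R$ belongs to family C. To see this, take a unit central vector $z$ and apply Milnor's description [2] of unimodular 3-dimensional brackets to the quotient by $z$.

## 3. AT LEAST TWO NEGATIVE EIGENVALUES

Subsection 3.1 gives four sufficient conditions for realizability. Subsection 3.2 shows that together they cover every quadruple with at least two negative entries.

### 3.1 Four constructions

The first construction is a routine use of Proposition 3. A class of 2-step solvable groups is treated in all dimensions in [5], and we claim no novelty for this step.

**Proposition 4**: Let $x\in\mathbb R^4$ have sum $\sigma$. If some entry $\xi$ of $x$ satisfies $\sigma/4<\xi<\sigma$ and $\sigma\xi\le|x|^2$, then $-x$ is realizable.

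Proof: Let $x'$ consist of the other three entries, with sum $T=\sigma-\xi>0$. The hypotheses give $T^2/3<T\xi\le|x'|^2$. Let $d$ be a point of the circle $\sum d_i=T$, $|d|^2=T\xi$, and put $S=\operatorname{diag}(d)/\sqrt T$. Then (2.2) becomes $\xi\oplus(\operatorname{diag}(d)-[K,S])$.

If $T\xi=|x'|^2$, take $d=x'$ and $K=0$. Otherwise the permutations of $x'$ span a polygon concentric with the circle, with vertices outside it. So the polygon contains an arc of the circle, and we choose $d$ on this arc with distinct entries. Then $[K,S]$ ranges over all symmetric matrices with zero diagonal, and Proposition 3 applies. $\Box$

**Proposition 5**:

(a) $-(m,m,m,\xi)$ is realizable for all $m,\xi\ge0$.

(b) Let $x_1\ge x_2\ge x_3\ge x_4$ and $m=(x_1+x_4)/2$. If $0\le x_3\le m\le x_2$ and $\nu:=x_2+x_3-m>0$, then $-x$ is realizable.

Proof: Put $w=0$ in (2.3). For (a) take $d=0$, $4a^2=m$ and $b=c=\sqrt\xi/2$. For (b) take

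$$(b+c)^2=\nu,\quad 4a^2=\frac{x_2x_3}{\nu},\quad 4d^2=\frac{(x_2-m)(m-x_3)}{\nu},\quad (b-c)^2=\frac{(x_1-m)^2}{\nu}-4d^2 .$$

The last expression is nonnegative because $x_1-m=m-x_4$, and one has $4(a^2+d^2)=m$. The upper $2\times2$ block has trace $x_2+x_3$ and determinant $x_2x_3$. The lower block has eigenvalues $m\pm(x_1-m)$. $\Box$

The next construction needs $w\ne0$. It is the main step.

**Proposition 6**: Let $\alpha,\beta,\gamma,\delta$ have sum $\sigma$, and put

$$m_0=\frac{\sigma-\gamma}3,\qquad m_1=\frac{\sigma-\delta}3,\qquad W(m)=\frac{4(m-m_0)(m_1-m)}{m}.$$

Suppose that $\beta<m_0<\alpha$ and $m_0>0$. Then $-(\alpha,\beta,\gamma,\delta)$ is realizable in each of the following cases:

(a) $m_1>\alpha$ and $\gamma>0$;

(b) $m_1<\beta$, $\beta>0$ and $\gamma>0$;

(c) $m_1<\beta$, $\beta>0$, $\gamma+\delta\ge\beta$, and $W(m)<\alpha-m$ for $\beta\le m<m_0$.

Proof: Let $m$ move from $m_0$ towards $m_1$. At first $\beta<m<\alpha-W(m)$. Let $m_*$ be the first value at which one of these inequalities becomes an equality. In case (a) this happens before $m=\alpha$, and in cases (b) and (c) at $m=\beta$ at the latest. So $m$ and $W$ are positive on the interval $I$ from $m_0$ (excluded) to $m_*$ (included).

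For $m\in I$ take $d=0$ and

$$4a^2=m,\quad w^2=W,\quad c^2=\frac{(\alpha-m)(m-\beta)}W,\quad b^2=\frac{(\alpha-m-W)(m-\beta+W)}W .$$

Then

$$b^2-c^2=\alpha+\beta-2m-W. \tag{3.1}$$

The matrix (2.3) splits into two blocks. The block on $e_1,e_4$ has trace $\alpha+\beta$. Its characteristic polynomial takes the value $-Wc^2=(m-\alpha)(m-\beta)$ at $m$. Hence its eigenvalues are $\alpha,\beta$.

The block on $e_2,e_3$ has the diagonal entry $h=3m-\alpha-\beta$. The square of its off-diagonal entry is $9mW/4=(h-\delta)(\gamma-h)$. So its eigenvalues are $\gamma,\delta$ as soon as its trace is $\gamma+\delta$. The sign of $bc$ is still free. It therefore suffices to find a zero of one of the continuous functions

$$F_\pm(m)=(|b|\pm|c|)^2+W+3m-\sigma,\qquad m\in I.$$

At $m_*$ we have $bc=0$, so $F_+(m_*)=F_-(m_*)$. As $m\to m_0$, both $|b|$ and $|c|$ tend to infinity, while (3.1) stays bounded. Thus

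$$F_+\to+\infty,\qquad F_-\to3m_0-\sigma=-\gamma .$$

If $\gamma>0$, the intermediate value theorem gives a zero. In case (c) we have $m_*=\beta$ and $F_+(\beta)=\beta-\gamma-\delta\le0$, so $F_+$ has a zero. $\Box$

**Proposition 7**: Let $p,q>0$, let $\alpha,\beta$ be real, and put

$$\Phi(\varphi)=pq(\alpha+\beta+2\varphi)^2-(\alpha-\beta)^2(p-\varphi)(q+\varphi).$$

If $\Phi\le0$ somewhere on $(0,p]$, then $(-q,\alpha,\beta,p)$ is realizable.

Proof: Since $\Phi(p)\ge0$, there is a zero $\varphi\in(0,p]$. In family C take $f=\sqrt\varphi\,e_1$ and $U=\operatorname{diag}(u,\,n-d,\,n+d)$, where

$$d^2=\frac{pq}\varphi,\qquad n^2=\frac{(p-\varphi)(q+\varphi)}\varphi,\qquad u=\frac{\alpha-\beta}{2d}.$$

Because $\Phi(\varphi)=0$, the sign of $n$ can be chosen so that $2un=\alpha+\beta+2\varphi$. The block of (2.4) on $z,e_1$ has trace $\varphi+n^2-d^2=p-q$ and determinant $-\varphi d^2=-pq$. The other eigenvalues are $u(n\pm d)-\varphi$, that is, $\alpha$ and $\beta$. $\Box$

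### 3.2 Combining the constructions

**Theorem 1**: Every quadruple with at least two negative entries is the Ricci spectrum of a left-invariant metric on a 4-dimensional Lie group.

Proof: Write the quadruple as $-x$, with $x_1\ge x_2\ge x_3\ge x_4$ and $x_2>0$. Let $\sigma$ be the sum of the $x_i$.

Proposition 7, with $(q,\alpha,\beta,p)=(x_1,-x_2,-x_3,-x_4)$, disposes of two cases. If $x_3<0$, then $\Phi(0)=4pq\alpha\beta<0$; this is the case proved in [5]. If $x_3\ge0$ and $-x_4\ge(x_2+x_3)/2$, then $\Phi\le0$ at $\varphi=(x_2+x_3)/2$.

We may therefore assume

$$x_3\ge0,\qquad -x_4<(x_2+x_3)/2 .$$

Then $x_2+x_3+x_4>0$ and $\bar m:=(x_1+x_4)/2>0$. We distinguish cases by the position of $\bar m$.

*Case 1: $\bar m>x_2$.* If $x_2=x_4$, use Proposition 5(a). Otherwise use Proposition 6(a) with $(\alpha,\beta,\gamma,\delta)=(x_2,x_4,x_1,x_3)$. Here $m_0=(x_2+x_3+x_4)/3$ and $m_1=(2\bar m+x_2)/3>x_2$.

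*Case 2: $x_3\le\bar m\le x_2$.* Proposition 5(b) applies unless $x_3=0$ and $x_2=\bar m$. In that event $\sigma=3x_2$ and $x_1\ge2x_2$, so Proposition 4 applies with $\xi=x_2$.

In the remaining cases $\bar m<x_3$. We put $(\alpha,\beta,\gamma,\delta)=(x_1,x_3,x_4,x_2)$, so that

$$m_0=\frac{x_1+x_2+x_3}3,\qquad 0<m_1=\frac{2\bar m+x_3}3<\beta .$$

*Case 3: $\bar m<x_3$ and $x_4>0$.* Use Proposition 5(a) if $x_1=x_3$, and Proposition 6(b) otherwise.

*Case 4: $\bar m<x_3$ and $x_4=-p\le0$.* Here $x_3\le x_2<\sigma<4x_2$. Also $\sigma x_3\le|x|^2$, since every term of $\sum x_i(x_i-x_3)$ is nonnegative. So Proposition 4 applies with $\xi=x_3$ or $\xi=x_2$, unless both $4x_3\le\sigma$ and $\sigma x_2>|x|^2$. We may thus assume

$$3x_3\le x_1+x_2-p,\qquad p(p+x_2)<x_3(x_2-x_3). \tag{3.2}$$

We check the hypotheses of Proposition 6(c). The second inequality in (3.2) gives $p<x_2-x_3$. Hence $\gamma+\delta>\beta$ and $\beta<m_0<\alpha$.

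From $\bar m<x_3$ we get $2(x_2-x_3)<x_2+p$, so the same inequality also gives $2p<x_3$. Put $L=m_0-m_1=(x_2+p)/3$. Using $2p<x_3$ and the first inequality in (3.2), respectively, we find

$$m_1=\frac{x_1+x_3-p}3>L,\qquad x_1-m_0\ge\frac{5x_1-4x_2+p}9\ge\frac L3 .$$

For $m=m_0-\theta L$ with $0<\theta<1$ it follows that

$$m(\alpha-m-W)\ge L^2\Big[(2-\theta)\big(\tfrac13+\theta\big)-4\theta(1-\theta)\Big]=\frac{L^2}3(9\theta^2-7\theta+2)>0 .$$

So Proposition 6(c) applies. $\Box$

## 4. AT MOST ONE NEGATIVE EIGENVALUE

### 4.1 The classical cases

The facts in this subsection are known and are included for completeness. For $f=0$ and $U=\operatorname{diag}(u_1,u_2,u_3)$, the spectrum of (2.4) is

$$(0,\;u_2u_3,\;u_1u_3,\;u_1u_2). \tag{4.1}$$

This gives all quadruples of the signatures $(-,0,0,0)$, $(0,0,0,0)$, $(0,0,0,+)$ and $(0,+,+,+)$.

By Propositions 1 and 2, the signatures $(0,0,+,+)$ and $(+,+,+,+)$ belong to symmetric spaces only. Each non-flat irreducible factor of a symmetric space is Einstein and has dimension at least 2. So these spectra have the form $(p,p,p',p')$. They all occur on $\mathbb R^2\times S^2$ and $S^2\times S^2$.

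For the same reason, no symmetric space has exactly one negative eigenvalue. Hence every realizable quadruple of signature $(-,0,0,+)$, $(-,0,+,+)$ or $(-,+,+,+)$ comes from family C.

### 4.2 The criterion

**Proposition 8**: Every spectrum attained in family C is attained by a pair $(U,f)$ in which $f$ is orthogonal to an eigenvector of $U$.

The proof is given in Appendix B.

**Theorem 2**: Let $q>0$, and let $p_1,p_2,p_3\ge0$ be not all zero. For a choice $\mu$ of one of the $p_i$, let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $-q$ and the other two. Then $(-q,p_1,p_2,p_3)$ is realizable if and only if, for some choice of $\mu$, there are positive numbers $X,\varphi,y$ with

$$4\sigma_2=\varphi(4\sigma_1+\mu-3\varphi)+X(3\varphi+4\mu)-y(\sigma_1+6X), \tag{4.2}$$

$$4\sigma_3=X\big[y^2-3y\varphi+3\varphi^2+\mu(2\varphi-y)-\sigma_1\varphi+Xy\big], \tag{4.3}$$

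$$y(\sigma_1\varphi-Xy)\ge\varphi^2(\mu+\varphi). \tag{4.4}$$

(Remark: Inequality (4.4) forces $\sigma_1>0$. So (4.2) determines $y$, and (4.3) is one algebraic curve in the $(X,\varphi)$-plane.)

Proof: Suppose that the quadruple is realizable. By subsection 4.1 and Proposition 8 we may take

$$f=\sqrt\varphi\,e_1,\qquad U=\begin{pmatrix}\delta&-\gamma\\-\gamma&\alpha\end{pmatrix}\oplus(u).$$

Replacing $U$ by $-U$ preserves the spectrum, so we assume $\alpha+\delta\ge0$. Now $R=R'\oplus(\mu)$, where

$$\mu=\alpha\delta-\gamma^2-\varphi,\qquad
R'=\begin{pmatrix}\varphi&\frac12\sqrt\varphi(\alpha+u)&\frac12\sqrt\varphi\,\gamma\\ \frac12\sqrt\varphi(\alpha+u)&u\alpha&u\gamma\\ \frac12\sqrt\varphi\,\gamma&u\gamma&u\delta-\varphi\end{pmatrix}. \tag{4.5}$$

We have $\varphi>0$, since (4.1) has none of the three signatures in question.

Next, $\mu\ge0$. Otherwise $R'$ is positive semidefinite, so $u\delta\ge\varphi$ and $u\neq0$. The quadratic form of $R'$ vanishes on $(u,-\sqrt\varphi,0)$, so this vector lies in the kernel. This means $\alpha=u$ and $\gamma=0$. But then $\mu=u\delta-\varphi\ge0$, a contradiction.

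It follows that $\alpha\delta>\gamma^2$ and $\alpha,\delta>0$. If $u<0$, the lower $2\times2$ block of $R'$ is negative definite. If $u=0$, then $R'$ has a negative diagonal entry and determinant $\varphi^2\alpha^2/4>0$. Either way there would be two negative eigenvalues. Hence $u>0$.

Expanding the principal minors of (4.5) gives

$$\sigma_1=u(\alpha+\delta),$$
$$4\sigma_2=4\varphi(u\delta-\varphi)-\varphi\big((\alpha+u)^2+\gamma^2\big)+4u^2(\mu+\varphi),$$
$$4\sigma_3=\varphi\big[(\mu+\varphi)(2u^2-u\alpha)+\varphi(\alpha-u)^2-u^3\delta\big].$$

Put $X=u^2$ and $y=\varphi\alpha/u$, so that

$$u=\sqrt X,\quad \alpha=\frac{uy}\varphi,\quad \delta=\frac{\sigma_1}u-\alpha,\quad \gamma^2=\alpha\delta-\mu-\varphi. \tag{4.6}$$

Substitution turns the formulas for $\sigma_2$ and $\sigma_3$ into (4.2) and (4.3). The condition $\gamma^2\ge0$ becomes (4.4).

Conversely, a positive solution of (4.2)–(4.4) defines through (4.6) a member of family C with the required spectrum. $\Box$

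### 4.3 The signature $(-,0,0,+)$

Define

$$\omega_*=\max_{k\ge0}\frac{k(k-2)^2}{(k^2-k+1)^2},\qquad r_*=\frac{\sqrt{1+\omega_*}+1}{\sqrt{1+\omega_*}-1}. \tag{4.7}$$

The maximum is taken at the root $k=0.568\ldots$ of $k^3-5k^2-k+2$. Thus $\omega_*=2.045\ldots$ and $r_*=3.684\ldots$

**Theorem 3**: For $p,q>0$, the quadruple $(-q,0,0,p)$ is realizable if and only if $p>r_*q$.

Proof: Since $\sigma_1>0$ in Theorem 2, we need $\mu=0$ and $p>q$. Rescale so that $\sigma_1=1$. Then $\sigma_3=0$ and $4\sigma_2=-\omega$, where $\omega=4pq/(p-q)^2$.

Put $\zeta=y-\varphi$. Equation (4.3) becomes

$$Xy=g(\varphi,\zeta):=\varphi-\varphi^2+\varphi\zeta-\zeta^2,$$

and (4.4) then becomes $\zeta^3\ge0$. So the positive solutions of these two conditions correspond to the points of the bounded convex set

$$C=\{\zeta\ge0,\ g>0\}.$$

Equation (4.2) reads

$$\omega=\zeta-3\varphi+3\varphi^2+\frac{3g\,(\varphi+2\zeta)}{\varphi+\zeta}
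=\zeta-6\zeta^2+3\zeta(1+3\zeta)\frac{\varphi}{\varphi+\zeta}. \tag{4.8}$$

The right side extends continuously to the closure of $C$. It vanishes for $\zeta=0$ and increases strictly with $\varphi$ for $\zeta>0$. A positive maximum is therefore taken only on the ellipse $g=0$, and not in $C$.

On this ellipse put $\zeta=k\varphi$, so that $\varphi=1/(k^2-k+1)$. Then (4.8) is the function maximized in (4.7). As $C$ is connected, the positive values of (4.8) on $C$ fill exactly the interval $(0,\omega_*)$. For $p>q$, the inequality $\omega<\omega_*$ is equivalent to $p>r_*q$. $\Box$

### 4.4 Further consequences

**Proposition 9**: Let $p_1,p_2,p_3\ge0$ be not all zero.

(a) If $q>0$ and $(-q,p_1,p_2,p_3)$ is realizable, then $q$ is less than the sum of the two largest $p_i$.

(b) If the $p_i$ are all equal, the quadruple is realizable for no $q>0$.

(c) Otherwise it is realizable for all sufficiently small $q>0$.

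Proof: Part (a) follows from $\sigma_1>0$.

For (b), let $p$ be the common value and suppose that (4.5) realizes the quadruple. Then $p-R'$ is positive semidefinite of rank one. So the product of its three entries above the diagonal is nonnegative. This product is $-\varphi u(\alpha+u)\gamma^2/4$, hence $\gamma=0$.

The upper block of $R'$ now splits off, with determinant $-\varphi(\alpha-u)^2/4$. Its eigenvalues must be $-q$ and $p$, so $\alpha\ne u$. But the other two eigenvalues $u\delta-\varphi$ and $\alpha\delta-\varphi$ are equal, and $\delta>0$. This is a contradiction.

For (c), use Theorem 3 if two of the $p_i$ vanish. Otherwise label them $p,\alpha,\beta$ with $p>0$ and $\alpha\ne\beta$. In Proposition 7 we then have $\Phi(p/2)<0$ for small $q$. $\Box$

## 5. DISCUSSION

The following table answers Problem 1.

| Signature | Realizable quadruples | Source |
|---|---|---|
| $(-,-,-,-)$, $(-,-,-,0)$, $(-,-,-,+)$, $(-,-,0,0)$ | all | Theorem 1 |
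| $(-,-,+,+)$ | all | [5] |
| $(-,-,0,+)$, $(-,0,0,0)$ | all | classical |
| $(-,0,0,+)$ | $(-q,0,0,p)$ with $p>r_*q$ | Theorem 3 |
| $(-,0,+,+)$, $(-,+,+,+)$ | those satisfying (4.2)–(4.4) | Theorem 2 |
| $(0,0,0,0)$, $(0,0,0,+)$, $(0,+,+,+)$ | all | classical |
| $(0,0,+,+)$, $(+,+,+,+)$ | those of the form $(p,p,p',p')$ | classical |

The answer to Problem 2 consists of exactly the ten signatures marked "all". For $(-,0,+,+)$ and $(-,+,+,+)$, Proposition 9(a) shows that some quadruples are missing.

For these two signatures our criterion is exact, but it still contains the auxiliary variables $X$ and $\varphi$. We have not reduced it to closed inequalities in the eigenvalues. Nor do we know whether, for fixed $p_1,p_2,p_3$, the admissible values of $q$ always form an interval.

## APPENDIX A. THE CHARACTERISTIC POLYNOMIAL IN FAMILY C

In both appendices we use the notation

$$\tau=\operatorname{tr}U,\qquad k=\langle f,Uf\rangle,\qquad c=\det U+k,\qquad j=\tau k-|Uf|^2,$$

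$$P=\operatorname{adj}U+ff^T,\qquad \rho=\operatorname{tr}P=\operatorname{tr}R+2\varphi .$$

We also put $g=Uf$ and $b=Nf=(\tau f-g)/2$.

**Proposition 10**: The polynomial $\chi(\lambda)=\det(\lambda-R)$ satisfies

$$4\chi(s-\varphi)=(s^2-\rho s+j)(4s^2-8\varphi s+j)+\ell(s)\,\hat\ell(s), \tag{A.1}$$

where

$$\ell(s)=\tau s-c,\qquad \hat\ell(s)=(4c-\varphi\tau-3k)s-7\varphi c+j\tau+(8\varphi-\rho)k .$$

Proof: Clearly $Pg=cf$. The formulas for a rank-one perturbation give $\det P=c(c-k)$ and $\operatorname{adj}P=cU-gg^T$, first for generic pairs and then by continuity. Hence

$$\det(s-P)=s^3-\rho s^2+(c\tau-\tau k+j)s-c(c-k).$$

By the Cayley–Hamilton theorem, $\operatorname{adj}U=U^2-\tau U+\rho-\varphi$. This gives

$$\langle f,Pf\rangle=\rho\varphi-j,\qquad \langle g,Ug\rangle=\tau(\tau k-j)-\rho k+c\varphi ,$$

and therefore

$$4|b|^2=\tau^2\varphi-\tau k-j,$$
$$4\langle b,(\rho-P)b\rangle=\tau^2j-\rho(\tau k+j)+2\tau c\varphi-ck,$$
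$$4\langle b,(\operatorname{adj}P)b\rangle=c(\tau j-\rho k+c\varphi)-j^2 .$$

The block form (2.4) yields

$$\chi(s-\varphi)=(s-2\varphi)\det(s-P)-\big\langle b,\big(s^2-s(\rho-P)+\operatorname{adj}P\big)b\big\rangle .$$

Inserting the preceding formulas and comparing coefficients gives (A.1). $\Box$

## APPENDIX B. PROOF OF PROPOSITION 8

Call $(U,f)$ *cyclic* if $f,Uf,U^2f$ are linearly independent. For a non-cyclic pair, $f$ is orthogonal to an eigenvector of $U$. Fix a characteristic polynomial $\chi$ which is attained in family C, and suppose that all pairs attaining it are cyclic. We deform these pairs with $\chi$ fixed until a contradiction appears.

Put $h=\frac16\operatorname{tr}R$, so that $\rho=6h+2\varphi$. Let $\mathcal F\subset\mathbb R^5$ be the set of values $(\varphi,j,\tau,c,k)$ of the pairs attaining $\chi$. Since $\varphi=\langle Rz,z\rangle$, it is bounded on $\mathcal F$, and by cyclicity it is positive. The Cauchy–Schwarz inequality gives

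$$k^2\le\varphi(\tau k-j). \tag{B.1}$$

*Step 1: $\mathcal F$ is open and closed in the set of solutions of (A.1).*

Bounded invariants give bounded pairs, because $\operatorname{tr}U^2=\tau^2-2(\rho-\varphi)$. So $\mathcal F$ is closed.

For a cyclic pair, the eigenvalues $u_i$ of $U$ are distinct and the corresponding components $f_i$ are nonzero. The $u_i$ are the roots of $u^3-\tau u^2+(\rho-\varphi)u-(c-k)$. The $f_i^2$ are determined by

$$\sum f_i^2=\varphi,\qquad \sum u_if_i^2=k,\qquad \sum u_i^2f_i^2=\tau k-j .$$

Nearby invariants again give distinct real $u_i$ and positive $f_i^2$. This proves openness.

*Step 2: nondegeneracy.*

For given $\varphi$ and $j$, put

$$Q(s)=4\chi(s-\varphi)-(s^2-\rho s+j)(4s^2-8\varphi s+j).$$

This polynomial has degree at most 2. Put also

$$s_0=(8\varphi-\rho)/3,\qquad \Lambda(\ell)=(4c-\varphi\tau)s_0-7\varphi c+j\tau .$$

The expression $\Lambda$ is linear in $\ell=\tau s-c$, and $k$ enters $\hat\ell$ only through the term $-3k(s-s_0)$. So the solutions of (A.1) correspond, continuously in both directions, to factorizations into polynomials of degree at most 1 of the form

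$$Q=\ell\hat\ell,\qquad \hat\ell(s_0)=\Lambda(\ell). \tag{B.2}$$

We claim that $\ell\ne0$ and $\Lambda(\ell)\ne0$ on $\mathcal F$. If $\ell=0$, then by Step 1 we can vary $k$ arbitrarily within $\mathcal F$. This contradicts (B.1).

If $\Lambda(\ell)=0$, then $(r\ell,\hat\ell/r)$ solves (B.2) for all $r>0$. These solutions lie in $\mathcal F$ by Step 1. As $r\to0$, inequality (B.1) keeps $k$ bounded. We obtain a limit point in $\mathcal F$ with $\ell=0$, which was just excluded.

*Step 3: small perturbations.*

Start at a point of $\mathcal F$, and perturb $\varphi,j,\ell$ slightly in such a way that a factorization $Q=\ell\hat\ell$ persists. Since $\ell\neq0$, the factor $\hat\ell$ also changes only slightly. By Step 2, the number $r^2=\hat\ell(s_0)/\Lambda(\ell)$ is close to 1. Then $(r\ell,\hat\ell/r)$ solves (B.2) and gives a point of $\mathcal F$.

In particular, $\mathcal F$ has a point with $\tau\ne0$. For if $\tau=0$, then $Q$ is nonzero of degree at most 1. Changing $j$ by $\varepsilon$ gives $Q$ the quadratic term $-5\varepsilon s^2$. For small $\varepsilon$ of suitable sign, this creates an arbitrarily large real root $\kappa$. We then replace $\ell=-c$ by $-c(1-s/\kappa)$.

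*Step 4: passage to a surface.*

For $\tau\ne0$ put

$$\kappa=c/\tau,\qquad t=\kappa-\varphi,\qquad Y=\kappa^2-\rho\kappa+j .$$

In the coordinates $(\varphi,t,Y)$, the equation $Q(\kappa)=0$ defines the surface

$$\Sigma:\quad Y(Y-D)=4\chi(t),\qquad D=3(\varphi-h)^2-3(t+h)^2 .$$

Let $G\subset\Sigma$ be the image of $\mathcal F\cap\{\tau\ne0\}$. By Step 3 it is nonempty and open. Let $E=\Sigma\cap\{t=Y=0\}$, which is empty unless $\chi(0)=0$. At $t=0$ one has $\Lambda(\ell)=\tau Y$, so $G$ does not meet $E$.

We show that $G$ is closed in $\Sigma\setminus E$. Take a sequence in $\mathcal F$ for which $(\varphi,t,Y)$ converges. If $\tau$ is bounded along a subsequence, so are $c$ and, by (B.1), $k$. A limit point lies in $\mathcal F$ and has $c=\kappa\tau$. There $\tau\ne0$ by Step 2, so the limit belongs to $G$.

Now let $|\tau|\to\infty$. This degeneration is the analogue of the Kantowski–Sachs limit of Bianchi type IX in [1]. Diagonalize $U$ so that $|u_3|\to\infty$. As the spectrum is fixed, $R$ is bounded. Hence $\operatorname{adj}U$ and $Nf$ are bounded, and $u_1,u_2,f_1,f_2$ are all $O(1/|u_3|)$. Consequently

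$$c/\tau-\varphi\to0,\qquad (\rho-\varphi)\varphi-j=\langle f,(\operatorname{adj}U)f\rangle\to0 .$$

So $t\to0$ and $Y\to0$, and the limit lies in $E$.

It follows that a path in $\Sigma\setminus E$ which starts in $G$ stays in $G$.

*Step 5: the contradiction.*

The two branches of $\Sigma$ are

$$Y_\pm=\tfrac12\Big(D\pm\sqrt{D^2+16\chi(t)}\Big).$$

(i) *$G$ has no point with $\chi(t)>0$, and none with $\chi(t)=0$ and $t\ne0$.* Otherwise we could keep $t$ fixed and follow one branch to arbitrarily large $\varphi$.

(ii) *$G$ has a point with $\chi(t)=0$.* By (i) we may start from a point with $\chi(t)<0$. Keep $t$ fixed. If $D>0$, we could move $\varphi$ away from $h$ indefinitely. So $D\le-4\sqrt{|\chi(t)|}$. This inequality defines a compact $\varphi$-interval with centre $h$, and the two branches meet at its ends. Hence $G$ contains the point $\varphi=h$, $Y=Y_-$. In particular $h>0$.

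Now keep $\varphi=h$ and $Y=Y_-$, and vary $t$ between the two neighbouring roots of $\chi$. The branch is real where

$$\sqrt3\,|t+h|\ge2|\chi(t)|^{1/4}.$$

The left side is convex. The right side is concave on this interval, being a multiple of the geometric mean of four nonnegative affine functions. So the set where the inequality fails is an interval, and we can move $t$ to at least one of the two roots. Along the way $Y_-\le-\frac32(t+h)^2$. Since $h>0$, the path avoids $E$. This proves (ii).

By (i), the point found in (ii) has $t=0$. It is not in $E$, so $Y=D\ne0$ there. Hence $t$ can be varied in both directions within $G$. By (i) again, $\chi$ does not change sign at 0. So 0 is a multiple eigenvalue of $R$.

Take a pair $(U,f)$ belonging to a point of $G$ with $t\ne0$. The kernel of $R$ has dimension at least 2, so it contains a vector $v\ne0$ orthogonal to $z$. Then $\langle b,v\rangle=0$ and $Pv=\varphi v$. These equations give

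$$\langle g,v\rangle=\tau\langle f,v\rangle,\qquad \varphi\langle g,v\rangle=\langle Pg,v\rangle=c\langle f,v\rangle .$$

Since $c-\varphi\tau=t\tau\ne0$, the vector $v$ is orthogonal to $f$ and to $Uf$. It is then also orthogonal to $Pf=U^2f-\tau Uf+\rho f$, and hence to $U^2f$. So the pair is not cyclic, contrary to our assumption. $\Box$

## REFERENCES

1. Rainer, M., and Schmidt, H.-J. (1995). *Gen. Rel. Grav.* **27**, 1265; arXiv:gr-qc/9507013.
2. Milnor, J. (1976). *Adv. Math.* **21**, 293.
3. Kowalski, O., and Nikčević, S. Ž. (1996). *Geom. Dedicata* **62**, 65.
4. Kremlev, A. G., and Nikonorov, Yu. G. (2009). *Siberian Adv. Math.* **19**, 245; (2010). *Siberian Adv. Math.* **20**, 1. Summary with corrections: arXiv:0809.4908.
5. Derdzinski, A., and Park, J. H. (2026). *Neutral Ricci spectra of homogeneous Riemannian four-manifolds*, arXiv:2611.09824.
6. Bérard-Bergery, L. (1981). Les espaces homogènes riemanniens de dimension 4, in *Géométrie riemannienne en dimension 4* (CEDIC, Paris).
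7. Horn, A. (1954). *Amer. J. Math.* **76**, 620.
8. Besse, A. L. (1987). *Einstein Manifolds* (Springer, Berlin).
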